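\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\calA}{\mathcal A}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\re}{Re}

\title[Carleson's problem for operator-valued data]{Failure of the noncommutative Schr\"odinger convergence theorem below $H^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

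\begin{document}

\begin{abstract}
For every $d\ge2$, we construct an operator-valued function, lying in $H^s(\R^d)$ for all $s<1/2$, whose Schr\"odinger evolution does not converge bilaterally almost uniformly on any ball. Convergence holds for $s>1/2$. Thus the critical exponent in Carleson's problem for operator-valued data is $1/2$, whereas the scalar exponent is $d/(2(d+1))$. We also find the critical exponent on tori of dimension at least four, and the sharp frequency-localized maximal estimate on every quantum Euclidean space.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $S_tf=e^{it\Delta}f$ be the solution of the free Schr\"odinger equation with initial datum $f$. Carleson \cite{Car} asked how much regularity is needed for $S_tf$ to return to $f$ almost everywhere. The scalar answer is contained in \cite{Car,DK,Bou,DGL,DZ}.

\begin{theorem}[Carleson, Dahlberg--Kenig, Bourgain, Du--Guth--Li, Du--Zhang]\label{thm:scalar}
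If $s>\frac{d}{2(d+1)}$, then $S_tf\to f$ almost everywhere as $t\downarrow0$ for every $f\in H^s(\R^d)$. This is false if $s<\frac{d}{2(d+1)}$.
\end{theorem}

The range $s>1/2$ is due to Sj\"olin \cite{Sjo} and Vega \cite{Veg}. The endpoint of Theorem~\ref{thm:scalar} for $d\ge2$ is the subject of the recent preprints \cite{OAI}. On the torus $\T^d$, convergence holds for $s>d/(d+2)$ \cite{CLS}; see \cite{CGZ} for the sharpness of this exponent.

Several neighbouring theorems have been extended to noncommutative $L_p$-spaces. They include the planar Bochner--Riesz theorem \cite{Lai}, the Tomas--Stein and planar restriction theorems \cite{HLW}, and circular maximal and local smoothing estimates \cite{HLW2,LL}. Hong, Lai and Wang \cite[Section~1]{HLW} name Schr\"odinger maximal inequalities on quantum Euclidean spaces as a problem to be treated, and ask whether the advances in restriction theory beyond the Tomas--Stein range have noncommutative counterparts. As far as we know, the critical exponent in the noncommutative Carleson problem has not been determined for any $d\ge2$, and no lower bound beyond the scalar one was known.

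We determine this exponent in every dimension. For $d\ge2$, the Sj\"olin--Vega exponent cannot be lowered at all. The plan of our example comes from the counterexample of Ghorui, Mondal and Ray \cite{GMR} to the $L\log L$ endpoint of the noncommutative Rota theorem, which was partly motivated by Hong and Ricard \cite{HR}. Below, $\calR$ is the hyperfinite $\mathrm{II}_1$ factor, and b.a.u.\ stands for bilaterally almost uniformly.

\begin{theorem}\label{thm:main}
Let either $X=\R^d$, $d\ge2$ and $s_*=1/2$, or $X=\T^d$, $d\ge4$ and $s_*=1$. There exists
\[
f\in\bigcap_{s<s_*}H^s(X;L_2(\calR))
\]
such that, for every nonzero projection $e\in L_\infty(X)\ot\calR$ and every $t_0>0$,
\begin{equation}\label{eq:main}
\sup_{0<t<t_0}\norm{e(S_tf)e}_\infty=\infty.
\end{equation}
In particular, $S_tf$ does not converge to $f$ b.a.u.\ on any ball.
\end{theorem}

The exponents are optimal.

\begin{theorem}\label{thm:positive}
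Let $\calM$ be a semifinite von Neumann algebra and $f\in H^s(X;L_2(\calM))$. Then $S_tf\to f$ b.a.u.\ on every ball in each of the following cases:
\begin{enumerate}
\item $X=\R^d$ and $s>1/2$;
\item $X=\R^d$ and $s\ge d/4$;
\item $X=\T^d$ and $s>1$.
\end{enumerate}
\end{theorem}

Together with the scalar example of \cite{DK}, these theorems show that convergence for all operator-valued data holds on $\R$ if and only if $s\ge1/4$, and on $\R^2$ if and only if $s\ge1/2$. For $d\ge3$ it holds when $s>1/2$ and fails when $s<1/2$. We do not decide the single value $s=1/2$ for $d\ge3$.

The same phenomenon occurs on the quantum Euclidean space $\R^d_\theta$. Let $C_\theta(\lambda)$ be the least constant such that
\begin{equation}\label{eq:Ctheta}
\Bigl\|{\sup_{0<t<1/\lambda}}^{\!\!\!+}\ S_ty\Bigr\|_{L_2(\R^d_\theta)}\le C_\theta(\lambda)\norm{y}_2
\end{equation}
whenever $y$ has Fourier support in $\{|\xi|\le\lambda\}$. For $\theta=0$ this is, after rescaling and localization, the estimate behind Theorem~\ref{thm:scalar}, and $C_0(\lambda)=\lambda^{d/(2(d+1))+o(1)}$.

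\begin{theorem}\label{thm:quantum}
Let $d\ge2$ and let $\theta\ne0$ be a real antisymmetric $d\times d$ matrix. There is $c_\theta>0$ such that
\[
c_\theta\,\lambda^{1/2}\le C_\theta(\lambda)\le3(\lambda+1)^{1/2},\qquad\lambda\ge64.
\]
\end{theorem}

The notation is explained in Section~\ref{sec:prelim}. We now outline the proof of Theorem~\ref{thm:main} on $\R^d$.
\begin{itemize}
\item \emph{A rank-one wave.} In \cite{GMR}, the images of one rank-one matrix under a family of maps have large values at many mutually orthogonal vectors. We make the Schr\"odinger flow produce this behaviour. Rows of a matrix receive frequencies in the $x_1$-direction and columns receive frequencies in the $x_2$-direction. The flow then acts by multiplication with unitaries on the left and on the right, so it preserves rank one. We obtain a solution $W(x,t)=a(x,t)b(x,t)^*\in M_N$ for which, at $N$ suitable times, both $a$ and $b$ run through orthonormal bases.

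\item \emph{Realization by Sobolev data.} The frequencies have size $O(N)$ and the times have size $O(1/N)$. A slowly varying cutoff therefore changes $W$ very little. The resulting datum has $H^s$-norm $O(N^{s-1/2})$, while its peaks have height one and fill the whole matrix algebra.

\item \emph{Infinite tensor product and divergence.} As in \cite{GMR}, we put the blocks in different factors of an infinite tensor product. The compression lemma of \cite{GMR} concerns commuting positive operators, and our peaks are partial isometries. We replace it by a two-sided version, Lemma~\ref{lem:obstruction}.
\end{itemize}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains the definitions and a lemma on majorants. Section~\ref{sec:obstruction} proves the obstruction to b.a.u.\ convergence. Sections~\ref{sec:wave} and~\ref{sec:blocks} construct the matrix examples, and Section~\ref{sec:glue} assembles them. Theorems~\ref{thm:positive} and~\ref{thm:quantum} are proved in Sections~\ref{sec:positive} and~\ref{sec:quantum}. The last section compares the results with the scalar theory.

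\section{Preliminaries}\label{sec:prelim}

Let $(\calM,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace. The algebras $M_N$ and $\calR$ carry their normalized traces, and $E_{jk}$ are the matrix units of $M_N$. We write $\re y=(y+y^*)/2$.

Let $X$ be $\R^d$ or $\T^d=(\R/2\pi\Z)^d$. We identify $L_2(L_\infty(X)\ot\calM)$ with the Hilbert space $L_2(X;L_2(\calM))$. On it, $S_t$ is the unitary Fourier multiplier with symbol $e^{-it|\xi|^2}$, where $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The space $H^s(X;L_2(\calM))$ has norm $\norm{f}_{H^s}=\norm{(1-\Delta)^{s/2}f}_2$. For a ball $B\subseteq X$, possibly the whole torus, put
\[
\calA_B=L_\infty(B)\ot\calM,\qquad\nu(y)=\frac1{|B|}\int_B\tau(y(x))\,dx.
\]
Functions on $X$ are regarded as elements of $L_2(\calA_B)$ by restriction.

\begin{definition}
We say that $S_tf\to f$ b.a.u.\ on $B$ if, for each $\varepsilon>0$, some projection $e\in\calA_B$ satisfies
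\[
\nu(1-e)<\varepsilon,\qquad\lim_{t\downarrow0}\norm{e(S_tf-f)e}_\infty=0.
\]
\end{definition}

This is the usual substitute for almost everywhere convergence, modelled on Egorov's theorem. We also use the maximal norm of \cite{Jun,JX}. For a family $(y_t)$ in a noncommutative $L_2$-space,
\[
\Bigl\|{\sup_t}^+y_t\Bigr\|_2=\inf\bigl\{\norm{a}_4\norm{b}_4:\ y_t=az_tb,\ \norm{z_t}_\infty\le1\text{ for all }t\bigr\}.
\]
This is a complete norm. By polar decomposition, $\norm{\sup_t^+c_ty}_2\le\norm{y}_2$ for scalars $|c_t|\le1$.

The second part of the next lemma is a form of the duality theorem in \cite{Jun}. We include its short proof.

\begin{lemma}\label{lem:majorant}
Let $(\calA,\nu)$ be semifinite.
\begin{enumerate}
\item If $y\in L_2(\calA)$ and $|\zeta|=1$, then $\re(\zeta y)\le\frac12(|y|+|y^*|)$.
\item Let $(z_i)_{i\in I}$ be self-adjoint elements of $L_2(\calA)$. Suppose that
\[
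\sum_i\nu(z_ih_i)\le K\Bigl\|\sum_ih_i\Bigr\|_2
\]
for every finitely supported family $(h_i)$ in $L_2(\calA)_+$. Then there is a self-adjoint $a$ with $\norm{a}_2\le K$ and $z_i\le a$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $y=v|y|$ and expand $(1-\zeta v)|y|(1-\zeta v)^*\ge0$.

For (2), weak compactness of the ball of $L_2(\calA)$ allows us to assume that $I$ is finite. Consider, among $I$-tuples of self-adjoint elements of $L_2(\calA)$, the set
\[
\mathcal C=\{(a-p_i)_{i\in I}:\ a=a^*,\ \norm{a}_2\le K,\ p_i\ge0\}.
\]
It is convex and closed, being the sum of a weakly compact convex set and a closed convex cone. If $(z_i)\notin\mathcal C$, a self-adjoint tuple $(h_i)$ strictly separates $(z_i)$ from $\mathcal C$. The corresponding functional is bounded above on $\mathcal C$, so every $h_i$ is positive. Its supremum on $\mathcal C$ is then $K\norm{\sum_ih_i}_2$, which contradicts the hypothesis.
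\end{proof}

Finally, we recall quantum Euclidean spaces from \cite[Section~2]{HLW}. The algebra $L_\infty(\R^d_\theta)$ is generated by a strongly continuous family of unitaries with
\begin{equation}\label{eq:weyl}
U(\xi)U(\eta)=e^{\frac i2\eta\cdot\theta\xi}U(\xi+\eta).
\end{equation}
For a Schwartz function $\phi$, put $U(\phi)=\int\phi(\xi)U(\xi)\,d\xi$. The trace is determined by $\tau_\theta(U(\phi))=\phi(0)$, and $U$ extends to a unitary from $L_2(\R^d)$ onto $L_2(\R^d_\theta)$. The Fourier support of $U(\phi)$ is the support of $\phi$, and $S_tU(\phi)=U(e^{-it|\cdot|^2}\phi)$.

\section{An obstruction to b.a.u.\ convergence via tail factors}\label{sec:obstruction}

In this section $(\calN,\nu)$ is a von Neumann algebra with a faithful normal tracial state. A finite family $(g_m)$ of partial isometries in $\calN$ will be called a \emph{peak system of multiplicity $\kappa>0$} if
\[
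\sum_mg_m^*g_m=\sum_mg_mg_m^*=\kappa1.
\]
In that case $\sum_m\norm{g_m}_1=\sum_m\norm{g_m}_2^2=\kappa$.

One peak system can be annihilated by compression with a nonzero projection. The next lemma shows that a sequence of them cannot, if it moves to the tail of the algebra. It plays the role of \cite[Lemma~3.1]{GMR}.

\begin{lemma}\label{lem:obstruction}
Let $\calN_0\subseteq\calN_1\subseteq\cdots$ be unital subalgebras whose union is dense in $L_2(\calN)$. For $k\ge1$, let $(g_{k,m})_m$ be a peak system of multiplicity $\kappa_k$ which commutes with $\calN_{k-1}$. Suppose that
\[
y_{k,m}=c_k(g_{k,m}+r_{k,m}+z_{k,m})\in L_2(\calN),
\]
where, as $k\to\infty$,
\[
0<c_k\to\infty,\qquad\max_m\norm{r_{k,m}}_\infty\to0,\qquad\frac1{\kappa_k}\sum_m\norm{z_{k,m}}_2^2\to0.
\]
Then $\max_m\norm{ey_{k,m}e}_\infty\to\infty$ for every nonzero projection $e\in\calN$.
\end{lemma}

\begin{proof}
Define
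\[
\Phi_k(w)=\frac1{\kappa_k}\sum_mg_{k,m}^*wg_{k,m}.
\]
This map is unital, completely positive and trace preserving. By the Schwarz inequality it is a contraction on $L_2(\calN)$. It fixes $\calN_{k-1}$ pointwise. Hence, for $w\in\calN_n$ and $k>n$,
\[
\norm{\Phi_k(e)-e}_2\le2\norm{e-w}_2.
\]
By density, $\Phi_k(e)\to e$ in $L_2(\calN)$. Therefore
\begin{equation}\label{eq:tail}
\frac1{\kappa_k}\sum_m\nu(g_{k,m}^*\,eg_{k,m}e)=\nu(\Phi_k(e)e)\longrightarrow\nu(e).
\end{equation}
Inside $eg_{k,m}e$, substitute $g_{k,m}=c_k^{-1}y_{k,m}-r_{k,m}-z_{k,m}$. We estimate the first two terms by H\"older's inequality and the third by Cauchy--Schwarz. The left side of \eqref{eq:tail} is then at most
\[
\frac1{c_k}\max_m\norm{ey_{k,m}e}_\infty+\max_m\norm{r_{k,m}}_\infty+\Bigl(\frac1{\kappa_k}\sum_m\norm{z_{k,m}}_2^2\Bigr)^{1/2}.
\]
It follows that
\[
\liminf_{k\to\infty}\frac1{c_k}\max_m\norm{ey_{k,m}e}_\infty\ge\nu(e)>0.
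\]
Since $c_k\to\infty$, the lemma follows.
\end{proof}

\section{Construction of a rank-one wave and its peaks}\label{sec:wave}

Fix integers $1\le\ell_1<\cdots<\ell_N\le Q$ and a number $\Omega>0$. Suppose that the vectors $\alpha_j,\beta_j\in\R^d$ satisfy
\begin{equation}\label{eq:orthogonal}
\alpha_j\cdot\beta_k=0,\qquad|\alpha_j|^2=|\beta_j|^2=\Omega\ell_j\qquad(1\le j,k\le N).
\end{equation}
Put $\xi_{jk}=\alpha_j+\beta_k$. Then
\begin{equation}\label{eq:split}
|\xi_{jk}|^2=\Omega\ell_j+\Omega\ell_k\le2\Omega Q.
\end{equation}
Splitting squared distances by means of orthogonal subspaces is the device behind Lenz's construction for unit distances; see \cite{Erd}. Define
\begin{equation}\label{eq:wave}
W(x,t)=\frac1N\sum_{j,k=1}^Ne^{i(x\cdot\xi_{jk}-t|\xi_{jk}|^2)}E_{jk},\qquad t_m=\frac{2\pi m}{\Omega Q}\quad(1\le m\le Q).
\end{equation}

\begin{proposition}\label{prop:peaks}
Each $W(x,t)$ is a partial isometry of rank one, so its norm in $L_2(M_N)$ is $N^{-1/2}$. For every $x$, the family $(W(x,t_m))_{m=1}^Q$ is a peak system of multiplicity $Q/N$ in $M_N$.
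\end{proposition}

\begin{proof}
By \eqref{eq:split}, $W(x,t)=a(x,t)b(x,t)^*$, where $a$ and $b$ are the unit vectors with coordinates
\[
a_j(x,t)=\frac{e^{i(x\cdot\alpha_j-t\Omega\ell_j)}}{\sqrt N},\qquad b_k(x,t)=\frac{e^{-i(x\cdot\beta_k-t\Omega\ell_k)}}{\sqrt N}.
\]
This proves the first assertion, and shows that $WW^*=aa^*$ and $W^*W=bb^*$. The $\ell_j$ are distinct modulo $Q$. Hence
\[
\sum_{m=1}^Qa_j(x,t_m)\overline{a_{j'}(x,t_m)}
=\frac{e^{ix\cdot(\alpha_j-\alpha_{j'})}}N\sum_{m=1}^Qe^{-2\pi im(\ell_j-\ell_{j'})/Q}=\frac QN\,\delta_{jj'}.
\]
The computation for $b$ is the same.
\end{proof}

When $Q=N$, the matrices $W(x,t_m)$ are the minimal projections of a maximal abelian subalgebra, multiplied on the left and on the right by two unitaries independent of $m$. Thus one rank-one matrix visits every direction of $M_N$ as time varies.

\section{Matrix-valued data realizing the wave}\label{sec:blocks}

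Let $X$ and $s_*$ be as in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:block}
Let $0\le s<s_*$, $\varepsilon>0$, and let $L,N_0\ge1$ be integers. There exist $N>N_0$, a wave $W$ and times $t_1,\ldots,t_Q$ as in \eqref{eq:wave}, and a function $h\in L_2(X;M_N)$ with bounded Fourier support, such that:
\begin{enumerate}
\item $\norm{h}_{H^s}\le\varepsilon$, and $0<t_m\le2\pi/L$ for all $m$;
\item $\norm{S_th}_\infty\le1$ for all $t\in\R$;
\item on $\R^d$,
\[
\norm{S_{t_m}h(x)-W(x,t_m)}_\infty\le\frac{|x|+9}L,
\]
while on $\T^d$ we have $S_{t_m}h=W(\cdot,t_m)$.
\end{enumerate}
\end{proposition}

We prove the two cases separately.

\subsection{Localization on $\R^d$}
Take $N\ge L$ and
\[
Q=N,\qquad\ell_j=j,\qquad\Omega=2\pi N.
\]
Let $\alpha_j$ and $\beta_j$ be the vectors of length $\sqrt{\Omega j}$ on the first and second positive coordinate axes. Then
\begin{equation}\label{eq:sizes}
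|\xi_{jk}|\le2\sqrt\pi\,N<4N,\qquad t_m=\frac m{N^2}\le\frac1N.
\end{equation}
Fix a smooth $\psi\ge0$, supported in the unit ball, with $\int\psi=1$. Put
\[
\varphi(x)=\int e^{ix\cdot\eta}\psi(\eta)\,d\eta,\qquad h(x)=\varphi(x/L)\,W(x,0).
\]
The Fourier support of $h$ lies in $\{|\xi|\le5N\}$. By Proposition~\ref{prop:peaks},
\begin{equation}\label{eq:sobolev}
\norm{h}_{H^s}\le(6N)^s\,\norm{\varphi}_2\,L^{d/2}N^{-1/2}.
\end{equation}
Since $s<1/2$, property (1) holds for all large $N$.

Expanding $|\xi_{jk}+\eta/L|^2$, we find that the entries of $S_th(x)$ are $W_{jk}(x,t)\gamma_{jk}(x,t)$, where
\[
\gamma_{jk}(x,t)=\int\exp\Bigl(i\frac{(x-2t\xi_{jk})\cdot\eta}L-i\frac{t|\eta|^2}{L^2}\Bigr)\psi(\eta)\,d\eta.
\]
Clearly $|\gamma_{jk}|\le1$, and \eqref{eq:sizes} gives
\[
|\gamma_{jk}(x,t_m)-1|\le\frac{|x|+8}L+\frac1L.
\]
Every entry of $W$ has modulus $1/N$. The operator norm of an $N\times N$ matrix is at most $N$ times the largest modulus of an entry. This proves (2) and (3).

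\subsection{Lattice frequencies on $\T^d$}
Let $\ell_1<\cdots<\ell_N$ be all the integers in $[1,Q]$ which are sums of two squares. By Landau's theorem \cite{Lan},
\[
N\ge\frac{cQ}{\sqrt{\log Q}}
\]
for large $Q$, where $c>0$ is absolute. Choose $n_j\in\Z^2$ with $|n_j|^2=\ell_j$. Let $\alpha_j\in\Z^d$ have $Ln_j$ in its first two coordinates, and let $\beta_j$ have $Ln_j$ in its third and fourth coordinates, all other coordinates being zero. Then \eqref{eq:orthogonal} holds with $\Omega=L^2$, and $t_m\le2\pi/L^2$.

The trigonometric polynomial $h=W(\cdot,0)$ satisfies $S_th=W(\cdot,t)$, which gives (2) and (3). Moreover,
\[
\norm{h}_{H^s}\le(2\pi)^{d/2}(1+2L^2Q)^{s/2}N^{-1/2}.
\]
Since $s<1$, this tends to zero as $Q\to\infty$. The proof of Proposition~\ref{prop:block} is complete.

\section{Assembling the examples in an infinite tensor product}\label{sec:glue}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
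Put $s_k=s_*(1-1/k)$ and $N_0=1$. Apply Proposition~\ref{prop:block} inductively with $L=k$. We obtain sizes $N_k>N_{k-1}$, waves $W_k$, times $t_{k,m}$ for $1\le m\le Q_k$, and functions $h_k$ with
\begin{equation}\label{eq:choice}
k!\,\norm{h_k}_{H^{s_k}}\le2^{-k}N_{k-1}^{-1/2}.
\end{equation}
The tracial infinite tensor product of the algebras $M_{N_k}$ is $\calR$. We regard $h_k$ and $W_k$ as taking values in its $k$-th factor, and define
\[
f=\sum_{k\ge1}k!\,h_k.
\]
Each $h_k$ has bounded Fourier support and $s_k\uparrow s_*$. Thus \eqref{eq:choice} shows that the series converges in $H^s$ for every $s<s_*$.

Let $e\in L_\infty(X)\ot\calR$ be a nonzero projection, and choose a ball $B$ with $1_Be\ne0$. Since $1_B$ is central, it suffices to prove \eqref{eq:main} for $1_Be$ in $\calN=\calA_B$. Set
\[
\calN_k=L_\infty(B)\otimes M_{N_1}\otimes\cdots\otimes M_{N_k},\qquad g_{k,m}=W_k(\cdot,t_{k,m}).
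\]
The union of the $\calN_k$ is dense in $L_2(\calN)$. By Proposition~\ref{prop:peaks}, $(g_{k,m})_m$ is a peak system of multiplicity $\kappa_k=Q_k/N_k$. It commutes with $\calN_{k-1}$.

For $t=t_{k,m}$, write $S_tf=k!\,(g_{k,m}+r_{k,m}+z_{k,m})$, where
\[
r_{k,m}=(S_th_k-g_{k,m})+\sum_{l<k}\frac{l!}{k!}S_th_l,\qquad z_{k,m}=\sum_{l>k}\frac{l!}{k!}S_th_l.
\]
We have $\sum_{l<k}l!\le2(k-1)!$. Properties (2) and (3) of Proposition~\ref{prop:block} therefore give
\[
\norm{r_{k,m}}_{\calN}\le\frac{C_B}k,
\]
with $C_B$ depending only on $B$. Since $S_t$ is unitary, \eqref{eq:choice} gives
\[
\norm{z_{k,m}}_{L_2(\calN)}\le|B|^{-1/2}\sum_{l>k}2^{-l}N_{l-1}^{-1/2}\le|B|^{-1/2}\,2^{-k}N_k^{-1/2}.
\]
Consequently $\kappa_k^{-1}\sum_m\norm{z_{k,m}}_2^2\le4^{-k}/|B|$. Lemma~\ref{lem:obstruction} applies, and
\[
\max_m\norm{1_Be\,(S_{t_{k,m}}f)\,1_Be}_\infty\longrightarrow\infty.
\]
As $0<t_{k,m}\le2\pi/k$, this proves \eqref{eq:main}.

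Suppose now that $S_tf\to f$ b.a.u.\ on some ball $B$. Take a projection $e_1$ as in the definition, with $\nu(1-e_1)<1/2$. Take also a spectral projection $e_2$ of $|f|$ in $\calA_B$ such that $fe_2$ is bounded and $\nu(1-e_2)<1/2$. Then $e=e_1\wedge e_2$ is nonzero, and $\norm{e(S_tf)e}_\infty$ stays bounded as $t\downarrow0$. This contradicts \eqref{eq:main}.
\end{proof}

\section{Convergence above the critical exponent}\label{sec:positive}

The arguments in this section adapt scalar ones. Case (1) of Theorem~\ref{thm:positive} follows Sj\"olin \cite{Sjo} and Vega \cite{Veg}. Case (2) uses the kernel estimate of Kenig and Ruiz \cite{KR} in each variable, as Rogers, Vargas and Vega \cite{RVV} did for the nonelliptic equation in the plane.

\begin{lemma}\label{lem:kernel}
There is an absolute constant $C$ such that, for $x\ne0$, $t\in\R$ and $R>0$,
\[
\Bigl|\int_{-R}^Re^{i(x\xi-t\xi^2)}\frac{d\xi}{|\xi|^{1/2}}\Bigr|\le\frac C{|x|^{1/2}}.
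\]
\end{lemma}

\begin{proof}
By scaling we may take $x=1$. The part $|\xi|\le1$ contributes at most $4$. Consider the part $2^j\le|\xi|\le2^{j+1}$, where $j\ge0$. If $2^j|t|\notin(1/8,1)$, the derivative of the phase is monotone and has modulus at least $1/2$. Van der Corput's lemma bounds this part by $C2^{-j/2}$. There are at most three other values of $j$. For these, the second derivative test gives the bound $C(2^j|t|)^{-1/2}\le C\sqrt8$.
\end{proof}

\begin{proposition}\label{prop:maximal}
In each case of Theorem~\ref{thm:positive} and for each ball $B$, there is $a\in L_2(\calA_B)_+$ such that
\begin{equation}\label{eq:majorant}
\norm{a}_2\le C\norm{f}_{H^s},\qquad\re(\zeta S_tf)\le a\quad(t\in\R,\ |\zeta|=1).
\end{equation}
The constant depends only on $d$, $s$ and $B$.
\end{proposition}

\begin{proof}
Positivity of $a$ is automatic, by taking $\zeta=\pm1$.

\textbf{Case (1).} Let $\sigma$ be surface measure, and put
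\[
G_\rho(x)=(2\pi)^{-d}\int_{|\xi|=\rho}e^{ix\cdot\xi}\widehat f(\xi)\,d\sigma(\xi).
\]
Divide the sphere into $2d$ pieces, on each of which some coordinate $\xi_l$ has constant sign and modulus at least $\rho/\sqrt d$. Such a piece is a graph over the other coordinates, with Jacobian at most $\sqrt d$. Apply the Hilbert-valued Plancherel theorem in those coordinates, and integrate $x_l$ over a bounded interval. We obtain, uniformly in $\rho$,
\[
\norm{G_\rho}_{L_2(\calA_B)}^2\le C\int_{|\xi|=\rho}\norm{\widehat f(\xi)}_2^2\,d\sigma(\xi).
\]
Since $s>1/2$, Cauchy--Schwarz gives $\int_0^\infty\norm{G_\rho}_2\,d\rho\le C\norm{f}_{H^s}$. Polar coordinates give
\[
S_tf=\int_0^\infty e^{-it\rho^2}G_\rho\,d\rho\quad\text{in }L_2(\calA_B),
\]
first when $\widehat f$ has bounded support and then by approximation. By Lemma~\ref{lem:majorant}(1), we may take $a=\frac12\int_0^\infty(|G_\rho|+|G_\rho^*|)\,d\rho$.

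\textbf{Case (2).} Take finitely many $h_n\in L_2(\calA_B)_+$, times $t_n$ and unimodular scalars $\zeta_n$. Put $h=\sum_nh_n$ and
\[
H(\xi)=\sum_n\zeta_ne^{-it_n|\xi|^2}\int_Be^{ix\cdot\xi}h_n(x)\,dx,\qquad w(\xi)=\prod_{l=1}^d|\xi_l|^{1/2}.
\]
Since $w(\xi)\le|\xi|^{d/2}$ and $s\ge d/4$, Parseval's identity and Cauchy--Schwarz give
\begin{equation}\label{eq:dual}
\Bigl|\sum_n\zeta_n\nu\bigl((S_{t_n}f)h_n\bigr)\Bigr|\le C\norm{f}_{H^s}\Bigl(\int\norm{H(\xi)}_2^2\,\frac{d\xi}{w(\xi)}\Bigr)^{1/2}.
\end{equation}
Restrict the last integral to $[-R,R]^d$, expand the square, and apply Lemma~\ref{lem:kernel} in each coordinate. Every number $\tau(h_n(x)h_{n'}(x'))$ is nonnegative. The restricted integral is therefore at most
\[
C\sum_{n,n'}\int_B\!\int_B\frac{\tau(h_n(x)h_{n'}(x'))}{w(x-x')}\,dx\,dx'
=C\int_B\!\int_B\frac{\tau(h(x)h(x'))}{w(x-x')}\,dx\,dx'.
\]
We have $\tau(h(x)h(x'))\le\norm{h(x)}_2\norm{h(x')}_2$, and $1/w$ is locally integrable. By Young's inequality, the right side is at most $C\norm{h}_2^2$. Let $R\to\infty$. Then \eqref{eq:dual} is the hypothesis of Lemma~\ref{lem:majorant}(2) for the family $\re(\zeta S_tf)$, and \eqref{eq:majorant} follows.

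\textbf{Case (3).} Let $G_\ell$ be the part of $f$ with frequencies $|n|^2=\ell$. Then $S_tf=\sum_{\ell\ge0}e^{-it\ell}G_\ell$, and
\[
\sum_\ell\norm{G_\ell}_2\le\Bigl(\sum_\ell(1+\ell)^{-s}\Bigr)^{1/2}\norm{f}_{H^s}.
\]
The sum on the right is finite because $s>1$. Take $a=\frac12\sum_\ell(|G_\ell|+|G_\ell^*|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Consider finite sums of functions $\phi\otimes u$, where $u\in\calM\cap L_2(\calM)$ and $\phi\in L_2(X)$ has bounded Fourier support. They are dense in $H^s$, and each such function $g$ satisfies $\norm{S_tg-g}_\infty=O(t)$.

Write $f=\sum_{n\ge0}f_n$, with every $f_n$ of this form and $\sum_n2^n\norm{f_n}_{H^s}<\infty$. Let $a_n$ be the majorant of $f_n$ given by Proposition~\ref{prop:maximal}, and put $a=\sum_n2^na_n\in L_2(\calA_B)_+$. For $K>0$, the projection $e=1_{[0,K]}(a)$ satisfies
\[
\nu(1-e)\le K^{-2}\norm{a}_2^2,\qquad0\le ea_ne\le2^{-n}K.
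\]
Taking $\zeta=\pm1,\pm i$ in \eqref{eq:majorant}, we obtain $\norm{e(S_tf_n)e}_\infty\le2^{1-n}K$ for all $t$. Hence, for every $n_0$,
\[
\limsup_{t\downarrow0}\norm{e(S_tf-f)e}_\infty\le\sum_{n>n_0}2^{2-n}K.
\]
The limit is therefore zero. Since $K$ may be arbitrarily large, the convergence is b.a.u.
\end{proof}

\section{Quantum Euclidean spaces}\label{sec:quantum}

When $\theta\ne0$, the matrix units in \eqref{eq:wave} can be replaced by elements of the space itself.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
\textbf{Upper bound.} Write $y=\sum_{0\le\ell\le\lambda}y_\ell$, where $y_\ell$ is the part of $y$ with $\ell\lambda\le|\xi|^2<(\ell+1)\lambda$. Let $D_\ell$ be the multiplier $|\xi|^2/\lambda-\ell$, which lies in $[0,1)$ on this shell. Then
\[
S_ty=\sum_\ell\sum_{n\ge0}e^{-it\ell\lambda}\frac{(-it\lambda)^n}{n!}D_\ell^ny_\ell.
\]
For $0<t<1/\lambda$, the triangle inequality bounds the maximal norm by
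\[
\sum_\ell\sum_{n\ge0}\frac{\norm{y_\ell}_2}{n!}\le3(\lambda+1)^{1/2}\norm{y}_2.
\]

\textbf{Lower bound.} Choose a unit vector $v_1$ with $\theta v_1\ne0$, and put $v_2=\theta v_1/|\theta v_1|$. Antisymmetry gives $v_1\cdot v_2=0$ and $v_1\cdot\theta v_2=-|\theta v_1|$, so $\theta v_2\ne0$. Let $N=\lfloor\lambda/64\rfloor$. In Section~\ref{sec:wave} take
\[
Q=N,\quad\ell_j=j,\quad\Omega=512\pi N,\quad\alpha_j=\sqrt{\Omega j}\,v_1,\quad\beta_j=\sqrt{\Omega j}\,v_2.
\]
Then
\begin{equation}\label{eq:qsizes}
|\xi_{jk}|\le57N,\qquad t_m\le\frac1{256N}<\frac1\lambda,\qquad|\alpha_j-\alpha_{j'}|=|\beta_j-\beta_{j'}|\ge16|j-j'|.
\end{equation}

Fix $q=U(\psi)$, where $\psi\ne0$ is smooth and supported in $\{|\xi|\le1/2\}$. By \eqref{eq:weyl}, $p=qq^*$ has the form $U(\phi)$, with $\phi$ smooth and supported in the unit ball. Normalize $q$ so that $\norm{p}_2=1$. The elements
\[
p_{jk}=U(\alpha_j)\,p\,U(\beta_k)
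\]
have $L_2$-norm one. Their Fourier supports lie in the unit balls centred at the points $\xi_{jk}$, and these balls are disjoint by \eqref{eq:qsizes}. Thus
\[
y=\frac1N\sum_{j,k}p_{jk},\qquad g_m=\frac1N\sum_{j,k}e^{-2\pi im(j+k)/N}p_{jk}
\]
are unit vectors, with Fourier support in $\{|\xi|\le\lambda\}$. If $|\xi-\xi_{jk}|\le1$, then
\[
t_m\bigl||\xi|^2-|\xi_{jk}|^2\bigr|\le\frac{114N+1}{256N}<\frac12.
\]
Since $t_m|\xi_{jk}|^2=2\pi m(j+k)/N$, Plancherel's theorem gives $\norm{S_{t_m}y-g_m}_2\le1/2$. Therefore
\begin{equation}\label{eq:correlation}
\sum_{m=1}^N|\tau_\theta(g_m^*S_{t_m}y)|\ge\frac N2.
\end{equation}

As in Proposition~\ref{prop:peaks}, we have a factorization $g_m=A_mB_m$, where
\[
A_m=\frac1{\sqrt N}\sum_je^{-2\pi imj/N}U(\alpha_j)q,\qquad B_m=\frac1{\sqrt N}\sum_ke^{-2\pi imk/N}q^*U(\beta_k).
\]
Summation in $m$ gives
\[
P_1:=\sum_mA_mA_m^*=\sum_jU(\alpha_j)pU(\alpha_j)^*,\qquad P_2:=\sum_mB_m^*B_m=\sum_kU(\beta_k)^*pU(\beta_k).
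\]
By \eqref{eq:weyl}, $U(\alpha)U(\xi)U(\alpha)^*=e^{i\xi\cdot\theta\alpha}U(\xi)$. Since $|\phi|^2$ is smooth with compact support and $\theta v_1\ne0$, \eqref{eq:qsizes} yields
\[
\norm{P_1}_2^2=\sum_{j,j'}\int|\phi(\xi)|^2e^{i\xi\cdot\theta(\alpha_j-\alpha_{j'})}\,d\xi\le\sum_{j,j'}\frac{C}{(1+|j-j'|)^2}\le K_\theta^2N,
\]
where $K_\theta$ is independent of $N$. The same bound holds for $P_2$, because $\theta v_2\ne0$.

Now let $S_ty=az_tb$ be any factorization with $\norm{z_t}_\infty\le1$. Then
\[
\begin{aligned}
\sum_m|\tau_\theta(g_m^*S_{t_m}y)|
&\le\sum_m\norm{A_m^*a}_2\norm{bB_m^*}_2\\
&\le\tau_\theta(aa^*P_1)^{1/2}\,\tau_\theta(b^*bP_2)^{1/2}
\le K_\theta\sqrt N\,\norm{a}_4\norm{b}_4.
\end{aligned}
\]
Comparison with \eqref{eq:correlation} gives $C_\theta(\lambda)\ge\sqrt N/(2K_\theta)$. Since $N\ge\lambda/128$, the proof is complete.
\end{proof}

\section{Comparison with the scalar theory}

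\begin{remark}
The scalar maximal estimate behind Theorem~\ref{thm:scalar} extends to Hilbert-valued functions, by summing over an orthonormal basis. Hence the function $f$ on $\R^d$ in Theorem~\ref{thm:main} satisfies
\[
\norm{S_{t_n}f(x)-f(x)}_{L_2(\calR)}\longrightarrow0\quad\text{for almost every }x,
\]
along every sequence $t_n\to0$. This is consistent with \eqref{eq:main}. A scalar maximal function selects one time for each point $x$. The wave $W$ has a different peak time for each of $N$ orthogonal directions at the same point, and each peak has $L_2(M_N)$-norm only $N^{-1/2}$.
\end{remark}

\begin{remark}
For $d\ge3$, the remaining gap on $\R^d$ is logarithmic. Replace $(1+|\xi|^2)^{s/2}$ in the definition of $H^s$ by a nondecreasing weight $\omega(|\xi|)\ge1$. The estimate \eqref{eq:sobolev} and the gluing argument give divergence whenever $\omega(r)=o(r^{1/2})$. Case (1) of Proposition~\ref{prop:maximal} gives convergence whenever $\int_0^\infty\omega(r)^{-2}\,dr<\infty$. We leave open the endpoint $s=1/2$ on $\R^d$ for $d\ge3$, the endpoint $s=1$ on $\T^d$ for $d\ge4$, and the critical exponent on tori of dimension at most three.
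\end{remark}

\end{document}
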